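# A short proof of the Miyachi–Tomita theorem on bilinear operators with exotic symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyachi and Tomita proved that bilinear pseudo-differential operators with symbols in $BS^m_{\rho,\rho}$, $0\le\rho<1$, are bounded at the critical order $m$. We give a short proof that includes all endpoints. Each dyadic piece of the trilinear form is dominated by a multiple of $\int S_jf\,S_jg\,S_jh$, where $S_j$ is a sublinear operator independent of the symbol. The $L^2\times L^\infty\to L^2$ estimate needs only integration by parts, Plancherel's theorem, and the inequalities of Young and Hölder. One estimate on $H^1$ atoms then gives the other cases.

## 1. Introduction

The class $BS^m_{\rho,\rho}$ consists of the smooth functions $\sigma$ on $(\mathbb R^n)^3$ such that
$$
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma(x,\xi,\eta)|\le C_{\alpha\beta\gamma}(1+|\xi|+|\eta|)^{m+\rho(|\alpha|-|\beta|-|\gamma|)}.
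$$
With $\widehat f(\xi)=\int e^{-iy\cdot\xi}f(y)\,dy$, put
$$
T_\sigma(f,g)(x)=(2\pi)^{-2n}\iint e^{ix\cdot(\xi+\eta)}\sigma(x,\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta,\qquad f,g\in\mathcal S.
$$
Let $H^p$ be the Hardy space, so that $H^p=L^p$ for $1<p\le\infty$.

**Theorem (Miyachi–Tomita [MT2]).** *Let $0\le\rho<1$, $1\le p,q,r\le\infty$ and $1/p+1/q=1/r$. Let $\sigma\in BS^m_{\rho,\rho}$, where*
$$
m=-(1-\rho)\,n\max\Big\{\frac12,\ \frac1p,\ \frac1q,\ 1-\frac1r,\ \frac1r-\frac12\Big\}.\tag{1}
$$
*Then $\|T_\sigma(f,g)\|_{L^r}\lesssim\|f\|_{H^p}\|g\|_{H^q}$ for $f\in\mathcal S\cap H^p$ and $g\in\mathcal S\cap H^q$. If $r=\infty$, then $L^r$ is replaced by $BMO$.*

This is Corollary 1.4 of [MT2]. It contains Theorems 1.2 and 1.3 of that paper:

- **(A)** $T_\sigma:L^2\times L^\infty\to L^2$ if $m=-(1-\rho)n/2$.
- **(B)** $T_\sigma:L^\infty\times L^\infty\to BMO$ if $m=-(1-\rho)n$.

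### Previous results and proofs

Orders below (1) were treated in [MRS, BBMNT]. The case $\rho=0$ and the sharpness of (1) are in [MT1]. Naibo [N] proved (B) for $0<\rho<1/2$. The sequel [MT3] extends the Theorem to $r<1$.

The proof of (A) in [MT2] decomposes the symbol into dyadic shells, into frequency cubes, and according to its frequency in $x$. It then uses several almost orthogonality lemmas, two conic cases, and Schur's lemma. Statement (B) has a separate proof by kernel and weak type estimates. The other cases use the symbolic calculus for transposes [BMNT] and bilinear interpolation.

There are several later treatments.

- Kato [K] strengthened (A) to $L^2\times bmo\to L^2$ for symbols of limited smoothness. He decomposes the symbol in all three variables and uses frequency cubes.
- Park and Tomita [PT] obtained (B) from a sharp maximal function estimate.
- Wang [W] treats $BS^m_{\rho,\delta}$ with $\delta>\rho$, using frequency cubes, almost orthogonality, Schur's lemma and complex interpolation.
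- Cao, Du and Yabuta [CDY] prove critical sparse bounds without the symbolic calculus. They start from known frequency-localized estimates and localize two of the three functions to annuli. They note that their sparse theorem does not recover all critical cases of the Theorem.

### What is new

The contribution is the proof. We cut the symbol only into dyadic shells $\sigma_j$, and show that
$$
\Big|\int T_{\sigma_j}(f,g)\,h\Big|\lesssim 2^{j(m+(1-\rho)n/2)}\int S_jf\;S_jg\;S_jh,
$$
where
$$
\sum_j\|S_jf\|_2^2\lesssim\|f\|_2^2,\qquad \sup_j\|S_jf\|_\infty\lesssim\|f\|_\infty .
$$

The key step is a choice of exponents in Young's inequality. At one scale the form is controlled by a triple convolution in frequency. The exponents $(1,2,2)$ charge the whole loss to one function, and to sum the scales one must then know which function has the lowest frequency. We use $(\frac32,\frac32,\frac32)$. Each function bears a third of the loss, which leaves room in each factor for a weight vanishing at frequency zero. That weight makes all three factors square summable in $j$.

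As a result, the proof needs no frequency cubes, cones, almost orthogonality or Schur test. Since the bound is symmetric in $f,g,h$, it also needs no symbolic calculus or bilinear interpolation. We use no earlier result on pseudo-differential operators, linear or bilinear.

Some ingredients are borrowed. The integrations by parts in Lemma 2 adapt Hwang's proof of the Calderón–Vaillancourt theorem [H]. Inequality (4) is a continuous version of [MT2, Lemma 3.2]. For $\rho=0$, reductions to convolution inequalities in frequency appear in [BGHO, KMT1, KMT2].

Sections 2 and 3 prove (A), and Section 4 completes the Theorem. Section 5, which is not needed for the Theorem, extends the proof to $r<1$ and to multilinear operators.

## 2. The operators $S_j$

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix an integer $N\ge n+3$, and define a window and a weight on $\mathbb R^n$ by
$$
w(x)=\langle x\rangle^{-2N},\qquad \mu(\xi)=\min\{|\xi|^{1/4},|\xi|^{-N}\}.
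$$
Then $|\partial^\alpha w|\le C_\alpha w$ for every $\alpha$, and
$$
0\le\mu\le1,\qquad \sum_{j\ge0}\mu(2^{-j}\xi)\lesssim1,\qquad |\mu(\xi)-\mu(\xi')|\lesssim|\xi-\xi'|^{1/4}.\tag{2}
$$
For $j\ge0$ put
$$
R=R_j=2^{j\rho},\qquad L=L_j=2^{j(1-\rho)},\qquad\text{so that } RL=2^j .
$$
Implicit constants never depend on $j$. The hypothesis $\rho<1$ gives $\sum_jL_j^{-\varepsilon}<\infty$ for every $\varepsilon>0$.

Write $\varphi_R(x)=R^n\varphi(Rx)$, and define the windowed Fourier transforms
$$
V_j^\alpha f(x,\xi)=\int e^{-iRy\cdot\xi}\,(\partial^\alpha w)_R(x-y)\,f(y)\,dy .
$$
Let $V_j=V_j^0$, so that $V_j^\alpha f=R^{-|\alpha|}\partial_x^\alpha V_jf$. Let $W_jf$ be the vector $(V_j^\alpha f)_{|\alpha|\le2N}$, and set
$$
S_jf(x)=\Big(\int\mu(\xi/L)\,|W_jf(x,\xi)|^2\,d\xi\Big)^{1/2}.\tag{3}
$$
The operator $S_j$ is sublinear and commutes with translations.

**Lemma 1.** *We have $\sup_j\|S_jf\|_\infty\lesssim\|f\|_\infty$ and $\sum_j\|S_jf\|_2^2\lesssim\|f\|_2^2$.*

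*Proof.* Plancherel's theorem in $\xi$, with $\mu\le1$, gives
$$
S_jf(x)^2\lesssim\int R^n\,w(R(x-y))^2\,|f(y)|^2\,dy.\tag{4}
$$
This proves the first bound.

The Fourier transform of $V_j^\alpha f(\cdot,\xi)$ at the point $Rv$ is $\widehat{\partial^\alpha w}(v)\,\widehat f(R(v+\xi))$. Apply Plancherel's theorem in $x$ and replace the variable $\xi$ by $u=R(v+\xi)$:
$$
\|S_jf\|_2^2=(2\pi)^{-n}\sum_{|\alpha|\le2N}\iint\mu\big(2^{-j}u-v/L_j\big)\,|\widehat{\partial^\alpha w}(v)|^2\,|\widehat f(u)|^2\,du\,dv .
$$
By (2),
$$
\sum_j\mu\big(2^{-j}u-v/L_j\big)\lesssim\sum_j\mu(2^{-j}u)+|v|^{1/4}\sum_jL_j^{-1/4}\lesssim1+|v|^{1/4}.
$$
The resulting integral in $v$ is finite, because all derivatives of $w$ are in $L^2$. ∎

## 3. The domination inequality

Choose $\Psi_0\in C_c^\infty(\mathbb R^{2n})$ equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\Psi_j=\Psi_0(2^{-j}\cdot)-\Psi_0(2^{1-j}\cdot)$ for $j\ge1$. Let $\sigma_j=\sigma\,\Psi_j(\xi,\eta)$ and $T_j=T_{\sigma_j}$. For $f,g\in\mathcal S$, the series $\sum_jT_j(f,g)$ converges uniformly to $T_\sigma(f,g)$.

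**Lemma 2.** *Let $m\in\mathbb R$ and $\sigma\in BS^m_{\rho,\rho}$. For $f,g,h\in\mathcal S$,*
$$
\Big|\int T_j(f,g)\,h\,dx\Big|\lesssim2^{jm}L^{n/2}\int S_jf\;S_jg\;S_jh\,dx .
$$

*Proof. Step 1: integration by parts in $\xi$ and $\eta$.* Put
$$
b(x,\xi,\eta)=(1-\Delta_\xi)^N(1-\Delta_\eta)^N\big[\sigma_j(x,R\xi,R\eta)\big].
$$
Since $1+|\xi|+|\eta|\approx2^j$ on the support of $\sigma_j$, and $R\le2^j$, we have
$$
|\partial_x^\alpha b|\lesssim2^{jm}R^{|\alpha|},\qquad b=0\ \text{ unless }\ |\xi|,|\eta|\le2L.\tag{5}
$$
Applied to $e^{iR(x-y)\cdot\xi}$, the operator $(1-\Delta_\xi)^N$ produces the factor $1/w(R(x-y))$. Hence
$$
R^ne^{iRx\cdot\xi}\,\widehat f(R\xi)=(1-\Delta_\xi)^N\big[e^{iRx\cdot\xi}\,V_jf(x,\xi)\big].
$$
In the definition of $T_j$, replace $(\xi,\eta)$ by $(R\xi,R\eta)$, insert this identity for $f$ and for $g$, and integrate by parts:
$$
T_j(f,g)(x)=(2\pi)^{-2n}\iint e^{iRx\cdot(\xi+\eta)}\,b(x,\xi,\eta)\,V_jf(x,\xi)\,V_jg(x,\eta)\,d\xi\,d\eta .
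$$
By Fourier inversion and $w(0)=1$,
$$
h(x)=(2\pi)^{-n}\int e^{iRx\cdot\zeta}\,V_jh(x,\zeta)\,d\zeta .
$$
Therefore, with $\theta=\xi+\eta+\zeta$,
$$
\int T_j(f,g)\,h\,dx=(2\pi)^{-3n}\int_{\mathbb R^{4n}} e^{iRx\cdot\theta}\,b\;V_jf(x,\xi)\,V_jg(x,\eta)\,V_jh(x,\zeta)\,dx\,d\xi\,d\eta\,d\zeta .
$$
For fixed $j$, the functions $W_jf$ and $W_jg$ are bounded, and $W_jh(x,\zeta)=O(w(x)w(\zeta))$ because $h\in\mathcal S$. So the integral converges absolutely, and the next step is justified.

*Step 2: integration by parts in $x$.* Use
$$
e^{iRx\cdot\theta}=\langle\theta\rangle^{-2N}(1-R^{-2}\Delta_x)^Ne^{iRx\cdot\theta}.
$$
By (5) and the Leibniz rule,
$$
\Big|\int T_j(f,g)\,h\,dx\Big|\lesssim2^{jm}\int I(x)\,dx,
$$
where
$$
I(x)=\iiint_{|\xi|,|\eta|\le2L}\langle\theta\rangle^{-2N}\,|W_jf(x,\xi)|\,|W_jg(x,\eta)|\,|W_jh(x,\zeta)|\,d\xi\,d\eta\,d\zeta .
$$

*Step 3: Young's inequality.* Fix $x$. Put $F(\xi)=\langle\xi/L\rangle^{-N}|W_jf(x,\xi)|$, and define $G$ and $H$ from $g$ and $h$ in the same way. On the domain of integration $|\zeta|/L\le|\theta|+4$, so
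$$
\langle\xi/L\rangle\langle\eta/L\rangle\langle\zeta/L\rangle\lesssim\langle\theta\rangle .
$$
Since $N>n$, Young's inequality gives
$$
I(x)\lesssim\int\langle\theta\rangle^{-N}(F*G*H)(\theta)\,d\theta\lesssim\|F*G*H\|_\infty\le\|F\|_{3/2}\|G\|_{3/2}\|H\|_{3/2}.
$$
The function $\omega=\langle\cdot\rangle^{-N}\mu^{-1/2}$ lies in $L^6(\mathbb R^n)$, because $\omega^6$ is $O(|\xi|^{-3/4})$ near $0$ and $O(|\xi|^{-3N})$ at infinity. Hölder's inequality with $\frac23=\frac16+\frac12$ gives
$$
\|F\|_{3/2}\le\|\omega(\cdot/L)\|_6\;S_jf(x)=C\,L^{n/6}\,S_jf(x).
$$
The same holds for $G$ and $H$. Thus $I\lesssim L^{n/2}\,S_jf\,S_jg\,S_jh$. ∎

**Proof of (A).** Here $2^{jm}L^{n/2}=1$. By Lemma 2, the Cauchy–Schwarz inequality and Lemma 1,
$$
\Big|\int T_\sigma(f,g)\,h\Big|\lesssim\sum_j\|S_jf\|_2\,\|S_jg\|_\infty\,\|S_jh\|_2\lesssim\|f\|_2\,\|g\|_\infty\,\|h\|_2 .\qquad∎
$$

## 4. The other exponents

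We use three classical facts. See [S, Chapters III and IV] for the first two, and [FRS] for the $H^1$ form of the third.

- **Atoms.** Let $0<p\le1$, and let $d>n/p-n$ be an integer. An atom is a function supported in a ball of some radius $t$, bounded by $t^{-n/p}$, whose moments of order less than $d$ vanish. Every $f\in H^p$ is a sum $\sum\lambda_ka_k$ with atoms $a_k$ and $\sum|\lambda_k|^p\lesssim\|f\|_{H^p}^p$. The sum converges in $\mathcal S'$, and in $L^1$ if $p=1$.
- **Duality.** For bounded $u$, we have $\|u\|_{BMO}\lesssim\sup|\int uh|$, the supremum being over $h\in\mathcal S\cap H^1$ with $\|h\|_{H^1}\le1$.
- **Marcinkiewicz interpolation.** Let $\nu$ be a $\sigma$-finite measure, and let $U$ be a sublinear operator bounded from $L^2$ to $L^2(\nu)$. If $U$ is also bounded from $L^\infty$ to $L^\infty(\nu)$, it is bounded from $L^p$ to $L^p(\nu)$ for $2<p<\infty$. If instead it is also bounded from $H^1$ to $L^1(\nu)$, the same conclusion holds for $1<p<2$.

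Put $\kappa(p)=\max\{1/p-1/2,\,0\}$.

**Lemma 3.** *For $1\le p\le\infty$,*
$$
\Big\|\Big(L_j^{-n\kappa(p)}\,\|S_jf\|_p\Big)_{j\ge0}\Big\|_{\ell^p}\lesssim\|f\|_{H^p}.\tag{6}
$$

*Proof.* The cases $p=2$ and $p=\infty$ are Lemma 1.

Let $p=1$. If $f=\sum\lambda_ka_k$ in $L^1$, then $W_jf=\sum\lambda_kW_ja_k$ pointwise, so $S_jf\le\sum|\lambda_k|\,S_ja_k$. By translation invariance, it suffices to treat an atom $a$ supported in $\{|y|\le t\}$, with $|a|\le t^{-n}$ and $\int a=0$.

*Size.* Let $s=\max\{t,1/R\}$. For $|y|\le t$ we have $\langle x/s\rangle\lesssim\langle R(x-y)\rangle$. So (4) gives
$$
\|\langle\cdot/s\rangle^NS_ja\|_2\lesssim\|a\|_2.\tag{7}
$$
By the Cauchy–Schwarz inequality, $\|S_ja\|_1\lesssim s^{n/2}\|a\|_2\lesssim(s/t)^{n/2}$. Hence
$$
L^{-n/2}\|S_ja\|_1\lesssim L^{-n/2}+(2^jt)^{-n/2}.\tag{8}
$$

*Cancellation.* Suppose $2^jt\le1$, so that also $Rt\le1$. For $|y|\le t$,
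$$
\big|\nabla_y\big[e^{-iRy\cdot\xi}(\partial^\alpha w)_R(x-y)\big]\big|\lesssim R\langle\xi\rangle\,w_R(x)\le2^j\langle\xi/L\rangle\,w_R(x).
$$
Since $\int a=0$, it follows that $|W_ja(x,\xi)|\lesssim2^jt\,\|a\|_1\langle\xi/L\rangle\,w_R(x)$. As $N>n+2$, we have $\int\mu(\xi)\langle\xi\rangle^2d\xi<\infty$. So (3) gives
$$
S_ja\lesssim2^jt\,\|a\|_1\,L^{n/2}\,w_R,\qquad\text{and hence}\qquad L^{-n/2}\|S_ja\|_1\lesssim2^jt.\tag{9}
$$

Sum (9) over the $j$ with $2^jt\le1$, and (8) over the remaining $j$. These geometric series are bounded uniformly in $t$. This proves (6) for $p=1$.

For $2<p<\infty$, interpolate the map $f\mapsto S_jf(x)$, whose values are functions on $\mathbb N_0\times\mathbb R^n$. For $1<p<2$, put $Uf(j,x)=L_j^{n/2}S_jf(x)$, and let $\nu$ be the measure $L_j^{-n}dx$ on $\{j\}\times\mathbb R^n$. For every $1\le p\le2$, the left side of (6) equals $\|Uf\|_{L^p(\nu)}$. So interpolation applies again. ∎

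**Proof of the Theorem.** Let $1/r'=1-1/r$. The numbers $1/p$, $1/q$, $1/r'$ are nonnegative and have sum $1$, so at most one of them exceeds $1/2$. Also $1/r-1/2\le1/2$. The maximum in (1) therefore equals $\frac12+\kappa(p)+\kappa(q)+\kappa(r')$, that is,
$$
2^{jm}L^{n/2}=L^{-n\kappa(p)}\,L^{-n\kappa(q)}\,L^{-n\kappa(r')}.
$$
Apply Lemma 2, Hölder's inequality in $x$ and then in $j$, and Lemma 3:
$$
\begin{aligned}
\Big|\int T_\sigma(f,g)\,h\Big|
&\lesssim\sum_j\big(L_j^{-n\kappa(p)}\|S_jf\|_p\big)\big(L_j^{-n\kappa(q)}\|S_jg\|_q\big)\big(L_j^{-n\kappa(r')}\|S_jh\|_{r'}\big)\\
&\lesssim\|f\|_{H^p}\,\|g\|_{H^q}\,\|h\|_{H^{r'}}.
\end{aligned}
$$
Take the supremum over $h\in\mathcal S\cap H^{r'}$ of norm at most $1$. This bounds the $L^r$ norm of $T_\sigma(f,g)$ if $r<\infty$, and its $BMO$ norm if $r=\infty$. The Theorem, including (B), is proved. ∎

## 5. Two extensions

### 5.1. The range $r<1$

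Lemma 2 also gives the remaining range, which is due to Miyachi and Tomita [MT3].

**Proposition.** *The conclusion of the Theorem also holds when $0<p,q\le\infty$ and $1/p+1/q=1/r>1$.*

*Proof.* Now the maximum in (1) equals $\frac12+\kappa(p)+\kappa(q)$. Fix an integer $d>n/r-n$, and take $N>n+2d$ in Section 2. Define the sublinear operators
$$
\widetilde S_jf=\big(w_R*(S_jf)^2\big)^{1/2}.
$$
If $h\in C_c^\infty(B(z,1/R))$ and $|h|\le1$, then (4) gives $S_jh(x)\lesssim w(R(x-z))$. Take the supremum over such $h$ in Lemma 2, and use the Cauchy–Schwarz inequality:
$$
R^n\int_{B(z,1/R)}|T_j(f,g)|\lesssim2^{jm}L^{n/2}\,\widetilde S_jf(z)\,\widetilde S_jg(z).
$$
Since $r<1$, the average of $|T_j(f,g)|^r$ over the ball is at most the $r$-th power of the average of $|T_j(f,g)|$. Integrating in $z$ and using Hölder's inequality, we get
$$
\|T_j(f,g)\|_r\lesssim\big(L^{-n\kappa(p)}\|\widetilde S_jf\|_p\big)\big(L^{-n\kappa(q)}\|\widetilde S_jg\|_q\big).
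$$
Moreover $\|T_\sigma(f,g)\|_r^r\le\sum_j\|T_j(f,g)\|_r^r$. By Hölder's inequality in $j$, it suffices to prove (6) for $\widetilde S_j$ and every $p\in[r,\infty]$.

The cases $p=2,\infty$ follow from Lemma 1, since $\|w_R\|_1=\|w\|_1$. Interpolation works as before. So let $r\le p\le1$, and write $\kappa=\kappa(p)$.

Let $a$ be an $H^p$ atom supported in $\{|y|\le t\}$, and let $s=\max\{t,1/R\}$. Then
$$
\|\widetilde S_ja\|_p\lesssim s^{n\kappa}\,\|\langle\cdot/s\rangle^{N/2}\widetilde S_ja\|_2\lesssim s^{n\kappa}\,\|\langle\cdot/s\rangle^{N/2}S_ja\|_2.\tag{10}
$$
The first inequality is Hölder's, using $N>2n\kappa$. The second follows from $\langle x/s\rangle\lesssim\langle y/s\rangle\langle R(x-y)\rangle$ and $N>n$. By (7), (10) and $\|a\|_2\lesssim t^{-n\kappa}$,
$$
L^{-n\kappa}\|\widetilde S_ja\|_p\lesssim L^{-n\kappa}+(2^jt)^{-n\kappa}.
$$
If $2^jt\le1$, repeat the proof of (9), subtracting the Taylor polynomial of degree $d-1$ in $y$. The derivatives of order $d$ are $O(2^{jd}\langle\xi/L\rangle^dw_R(x))$, and $\int\mu(\xi)\langle\xi\rangle^{2d}d\xi<\infty$. Hence
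$$
S_ja\lesssim(2^jt)^d\,t^{n-n/p}\,L^{n/2}\,w_R .
$$
Here $s=1/R$, so (10) gives
$$
L^{-n\kappa}\|\widetilde S_ja\|_p\lesssim(2^jt)^{d+n-n/p}.
$$
The exponent is positive. Splitting the sum at $2^jt=1$ as before, we obtain $\sum_j(L_j^{-n\kappa}\|\widetilde S_ja\|_p)^p\lesssim1$.

Finally, let $f=\sum\lambda_ka_k$ be an atomic decomposition of $f\in\mathcal S\cap H^p$. Every atom satisfies
$$
\Big|\int a\varphi\Big|\lesssim t^{n-n/p}\min\{1,t^d\}\,\|\varphi\|_{C^d}\le\|\varphi\|_{C^d},
$$
and $\sum|\lambda_k|<\infty$. By smooth truncation and dominated convergence, the identity $\int f\varphi=\sum\lambda_k\int a_k\varphi$ extends from $\varphi\in\mathcal S$ to all smooth $\varphi$ that are bounded with all their derivatives. In particular $W_jf=\sum\lambda_kW_ja_k$ pointwise. Thus $(\widetilde S_jf)^p\le\sum|\lambda_k|^p(\widetilde S_ja_k)^p$, and (6) follows for $\widetilde S_j$. ∎

### 5.2. Multilinear operators

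Let $k\ge2$, and let $\sigma(x,\xi_1,\dots,\xi_k)$ satisfy the analogous symbol estimates of order $m$ and type $(\rho,\rho)$. Steps 1 and 2 of Lemma 2 apply in the same way to $k+1$ functions.

In Step 3, use Young's inequality with all exponents equal to $(k+1)/k$. The Hölder exponent $6$ becomes $u=2(k+1)/(k-1)\in(2,6]$, and $\omega\in L^u$ still holds. The factor $L^{n/2}$ therefore becomes $L^{n(k+1)/u}=L^{n(k-1)/2}$.

The estimates for $S_j$ and $\widetilde S_j$ do not involve $k$. So the same applications of Hölder's inequality give
$$
T_\sigma:H^{p_1}\times\dots\times H^{p_k}\to L^r,\qquad 0<p_i\le\infty,\quad\sum_{i=1}^k\frac1{p_i}=\frac1r,
$$
with $BMO$ as the target if $r=\infty$, whenever
$$
m=-(1-\rho)\,n\Big(\sum_{i=1}^k\max\Big\{\frac1{p_i},\frac12\Big\}-\min\Big\{\frac1r,\frac12\Big\}\Big).
$$
For $\rho=0$ this is contained in [KMT2]. For $0<\rho<1$ and $p_1=\dots=p_k=\infty$ it is in [PT].
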